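\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,url}
\usepackage[margin=2.3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ter}[thm]{Terminology}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\sR}{{}^*\mathbb R}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\mi}{\smallsetminus}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cl}{cl}
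\DeclareMathOperator{\val}{val}

\begin{document}

\title{Integration beyond power-bounded structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The volumes of globally subanalytic families become definable once the logarithm is added to a polynomially bounded structure. We show that nothing of this kind holds for the real exponential field. Start from any polynomially bounded o-minimal structure and adjoin, as often as desired, sets of a fixed arity and integral manifolds of definable distributions. If the result is o-minimal then it fails to define the area function of some $\R_{\exp}$-definable family of plane regions. In particular, no such structure is closed under parametric integration. This covers the Pfaffian closure of every polynomially bounded structure, and also the recent transexponential structures. The proof uses the growth rate of the rank of the $r$-jet of a function. Our main tool is that, in an o-minimal structure, first-order definitions cannot increase this rate. For integrals, we bound it from below through the value group of a $T$-convex valuation.
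\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our point of departure is \cite{Yin}, where an integral in the style of Hrushovski and Kazhdan \cite{HK} is constructed for a power-bounded o-minimal theory $T$ and a $T$-convex valuation; see \cite{SV} for its extension to Hensel minimal fields. That integral retains only the leading term of a volume form, and takes values in a Grothendieck ring. Here we ask what an o-minimal theory must look like if the integral itself is to be definable in families. Throughout, a \emph{structure} is an expansion of the real ordered field, ``definable'' allows real parameters, and structures with the same definable sets are identified. In this setting power-bounded means polynomially bounded.

A structure is \emph{closed under parametric integration} if $x\mapsto\int f(x,t)\,dt$ is definable whenever $f$ is definable and the integrals converge absolutely. Such a structure defines the logarithm, and so is not polynomially bounded. For one integration over $\Ran$ the logarithm is the only addition needed, by a theorem of Comte, Lion and Rolin \cite{CLR}; see also \cite{CM}. Van den Dries \cite{FOM} asked whether the parametric integrals of an o-minimal structure are definable in a larger one, and singled out $\R_{\mathrm{an},\exp}$ as a case where nothing was known. Kaiser \cite{Kai} studies this property under the name of tameness of the Lebesgue measure.

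There is an established way to look for such a larger structure. One builds a polynomially bounded structure from a quasianalytic class, as in \cite{DS98,DS00,RSW,RSS}, and then adds the exponential function or takes the Pfaffian closure \cite{Spe}. This is how the Gamma function and the Riemann zeta function were shown to be o-minimal, and both are given by integrals of $\R_{\exp}$-definable functions. The transexponential structures of \cite{CKP} lie outside this scheme; each is obtained from $\Ran$ by adding one unary function.

We prove that no construction of either kind, and no combination of the two, can succeed. Call an o-minimal structure \emph{$k$-presented} over $\cR$ if it is reached from $\cR$ by repeatedly adjoining subsets of $\R^{k+1}$ and integral manifolds of distributions that are already definable (Definition~\ref{def:presented}). Arbitrarily many functions of $k$ variables may be added in this way, together with leaves of foliations in any number of variables. Pfaffian closures are $0$-presented, and the structures of \cite{CKP} are $1$-presented over $\Ran$. Consider the area functions
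\begin{equation}\label{eq:area}
 A_m(s,y)=\int_0^\infty\frac{t^{s-1}e^{-t}\,dt}{(1-e^{-y_1t})\cdots(1-e^{-y_mt})},
 \qquad s>m,\quad y\in(0,\infty)^m .
\end{equation}
The main result, Theorem~\ref{thm:main}, says that \emph{$A_m$ is not definable in any o-minimal structure that is $(m-1)$-presented over a polynomially bounded one}. Hence an o-minimal structure containing the integrals of $\R_{\exp}$ needs, over each of its polynomially bounded reducts, generators in unboundedly many variables, even if Pfaffian closure is allowed freely. The case $m=1$ shows that the Hurwitz zeta function is not definable in the Pfaffian closure of any polynomially bounded structure.

The result is an obstruction. We do not decide whether the integrals of $\R_{\exp}$ are all definable in some o-minimal structure.

The proof compares two estimates. For a function $f$ and a generic point $a$, count how many of the derivatives of $f$ at $a$ of order at most $r$ are independent over $\cR$. We say that $f$ has \emph{type at most $k$} if this number is $O(r^k)$. It is easy to see that composition and implicit definition at generic points preserve such a bound. Quantifiers are the difficulty, as we assume neither model completeness nor analyticity. Theorem~\ref{thm:invariance} shows that o-minimality alone makes the bound pass from generators to all definable functions. In the other direction, the derivatives of $A_m$ at a suitable infinite point produce about $r^m/m!$ independent elements of the value group of a $T$-convex valuation. Power-boundedness is used only here, to turn these into independent elements of the field.

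Several ideas are borrowed. Counting derivatives goes back to Hilbert and Ostrowski \cite{Ost}, and our type is a relative form of Kolchin's differential type \cite{Kol}. Randriambololona \cite{Ran} showed that $\Ran$ is not generated by restricted analytic functions of bounded arity. The use of limits to control complements is inspired by Wilkie \cite{Wil}. The closest earlier work is that of Lion, Miller and Speissegger \cite{LMS}, who study unary germs in the Pfaffian closure of a polynomially bounded structure through differential equations and finiteness of rank. In our terms that is the case of one variable and $k=0$.

\section{Definability and jets}

\subsection{Preliminaries}

In this section and the next, $\cS$ is an o-minimal structure, $\cR$ is a reduct of $\cS$ that expands the real field, and $k\in\N$. Unless qualified, ``definable'' refers to $\cS$. We use monotonicity, definable choice, $C^r$ cell decomposition and dimension theory as in \cite{vdD98}.

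\begin{nota}
Fix an elementary extension $\sR$ of $\R$ equipped with all its relations, saturated in a cardinal larger than the number of these relations. Sets and functions over $\R$ are called \emph{standard}, and their extensions to $\sR$ are denoted by the same letters.

For a tuple $a$ in $\sR$, let $\dcl_\cS(a)$ be the definable closure of $\R\cup a$ in the $\cS$-reduct of $\sR$. It is an elementary substructure of that reduct. Let $\rk_\cS(a)$ be the least dimension of a standard $\cS$-definable set containing $a$. This is the rank in the pregeometry $\dcl_\cS$, so it is subadditive and is unchanged when algebraic functions of $a$ are appended to $a$. The same notation is used for $\cR$ and other reducts.
\end{nota}

\begin{ter}
A point $a\in\sR^n$ is \emph{generic}, or \emph{$\cS$-generic}, if $\rk_\cS(a)=n$. A definable set containing a generic point $a$ has $a$ in its interior. Thus an identity between definable functions that holds at $a$ holds near $a$, and may be differentiated. For every $r$, a definable map $f$ whose domain contains $a$ is $C^r$ near $a$. We write $j^rf(a)$ for the tuple of its partial derivatives at $a$ of orders $0,\ldots,r$, and $j^r_x$ when only the variables $x$ are differentiated.

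An element is \emph{infinitesimal over $a$} if its absolute value is less than every positive element of $\dcl_\cS(a)$. If $a$ is generic and $\epsilon\ne0$ is infinitesimal over $a$, then $(a,\epsilon)$ is generic.
\end{ter}

\begin{defn}[Type]
A definable map $f$ has \emph{type at most $k$ at} a generic point $a$ of its domain if
\[
 \rk_\cR(j^rf(a))=O(r^k)\quad\text{as } r\to\infty .
\]
The implied constant may depend on $a$. The map has \emph{type at most $k$} if this holds at every generic point of its domain. The structure $\cS$ has \emph{type at most $k$ over $\cR$} if every definable function has type at most $k$.
\end{defn}

\begin{rem}\label{rem:easy}
An $\cR$-definable function has type at most $0$, since its jets at $a$ lie in $\dcl_\cR(a)$. If $f$, $g$ have type at most $k$ then so do $f+g$, $fg$ and $\min(f,g)$; the last agrees with $f$ or with $g$ near a generic point. By the chain rule, so does $f\circ\phi$ whenever $\phi$ is semialgebraic and sends generic points to generic points.

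An $\cS$-generic point is generic for every reduct of $\cS$. So a bound on the type of a function, obtained in a structure between $\cR$ and $\cS$, remains valid in $\cS$.
\end{rem}

\subsection{Of limits and minima}

\begin{lem}\label{lem:limit}
Let $a\in\sR^n$ be generic and let $\epsilon>0$ be infinitesimal over $a$. Let $g(x,t)$ and $h(x)$ be definable functions with $\lim_{t\to0^+}g(a,t)=h(a)$. Then, for every $r$,
\[
 \rk_\cR(j^rh(a))\le\rk_\cR(j^r_xg(a,\epsilon)).
\]
\end{lem}

\begin{proof}
The limit relation holds on a standard definable open set $U$ containing $a$. We claim that, for each $\beta\in\N^n$,
\begin{equation}\label{eq:conv}
 \lim_{t\to0^+}\partial_x^\beta g(x,t)=\partial^\beta h(x)
\end{equation}
for almost all $x\in U$, that is, outside a definable set of dimension less than $n$. By induction it suffices to treat a single derivative $\partial_i$. Replacing $g$ by $g-h$, we may take $h=0$.

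The set of points near which $g$ is not $C^1$ has dimension at most $n$, so almost all of its fibers over $U$ are finite. Hence, for almost all $x$, the limit of $\partial_ig(x,t)$ exists in $\R\cup\{\pm\infty\}$. Suppose it is positive, say, on a set with interior. By cell decomposition there are an open box $B\subseteq U$ and reals $c,\delta>0$ such that $g$ is $C^1$ and $\partial_ig>c$ on $B\times(0,\delta)$. For points $x$ and $x+\tau e_i$ of $B$ with $\tau>0$ we get
\[
 g(x+\tau e_i,t)-g(x,t)\ge c\tau\qquad(0<t<\delta).
\]
This is impossible, as both terms on the left tend to $0$. The claim follows.

In particular \eqref{eq:conv} holds at $a$. Since $\dcl_\cS(a)$ is an elementary substructure, $j^r_xg(a,\epsilon)-j^rh(a)$ is infinitesimal over $a$. Let $Y$ be a standard $\cR$-definable set of least dimension containing $j_x^rg(a,\epsilon)$. Taking the closure does not change the dimension, so we may assume that $Y$ is closed. The distance from $j^rh(a)$ to $Y$ belongs to $\dcl_\cS(a)$ and is infinitesimal over $a$. It is therefore $0$, and $j^rh(a)\in Y$.
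\end{proof}

\begin{cor}\label{cor:limit}
Let $g:\R^{n+1}\to\R$ have type at most $k$. If $g(x,t)$ converges pointwise as $t\to0^+$, or as $t\to+\infty$, then the limit has type at most $k$. If $g$ is continuous then $g(x,c)$ has type at most $k$ for every $c\in\R$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:limit} to $g(x,t)$, $g(x,1/t)$ and $g(x,c+t)$, respectively.
\end{proof}

The minimum of a function $f(a,\cdot)$ is usually attained at a point $b$ such that $(a,b)$ is not generic. The type of $f$ says nothing directly about that point, and $f$ need not be differentiable there. We approximate $b$ by the ends of a short horizontal chord, which are generic.

\begin{lem}\label{lem:chord}
Let $f:\R^{n+1}\to\R$ be continuous and of type at most $k$. Let $a\in\sR^n$ be generic, and let $\theta$ be a definable function such that $b=\theta(a)$ is a strict local minimum point of $f(a,\cdot)$. Then $\theta(x)$ and $f(x,\theta(x))$ have type at most $k$ at $a$.
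\end{lem}

\begin{proof}
Write $y$ for the last variable. By monotonicity there is a positive $\delta\in\dcl_\cS(a)$ such that $\partial_yf(a,y)$ exists and is negative on $(b-\delta,b)$, and exists and is positive on $(b,b+\delta)$. For $0<t<\delta$, the function $u\mapsto f(a,u+t)-f(a,u)$ increases strictly on $[b-t,b]$ from a negative value to a positive one. Its unique zero is the value at $(a,t)$ of a definable function $u(x,t)$. As $t\to0^+$,
\[
 u(a,t)\to b\quad\text{and}\quad f(a,u(a,t))\to f(a,b).
\]

Let $\epsilon>0$ be infinitesimal over $a$ and put $u_0=u(a,\epsilon)$. Each of $u_0$ and $u_0+\epsilon$ differs from $b$ by a nonzero infinitesimal over $a$. So neither lies in $\dcl_\cS(a)$, and both $(a,u_0)$ and $(a,u_0+\epsilon)$ are generic. The identity
\[
 f(x,u(x,t)+t)=f(x,u(x,t))
\]
holds near the generic point $(a,\epsilon)$, and $\partial_yf(a,u_0+\epsilon)-\partial_yf(a,u_0)>0$. By implicit differentiation, the $r$-jets at $(a,\epsilon)$ of $u(x,t)$ and of $f(x,u(x,t))$ lie in the field
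\[
 \Q\bigl(u_0,\ j^rf(a,u_0),\ j^rf(a,u_0+\epsilon)\bigr).
\]
Their rank over $\cR$ is thus $O(r^k)$. Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\begin{cor}\label{cor:min}
If $f:\R^{n+p}\to\R$ is continuous and of type at most $k$, then so is
\[
 h(x)=\min\{f(x,y):y\in[-1,1]^p\}.
\]
\end{cor}

\begin{proof}
Continuity is clear, so by induction we may take $p=1$. Let $a$ be generic, and let $E$ be the set of points of $[-1,1]$ at which $f(a,\cdot)$ takes the value $h(a)$.

If $E$ contains an endpoint $c$ then $h(x)=f(x,c)$ near $a$, and Corollary~\ref{cor:limit} applies. If $E$ contains an interval then, by saturation, it contains some $b$ with $(a,b)$ generic. Then $h(x)=f(x,y)$ near $(a,b)$, so $j^rh(a)=j^r_xf(a,b)$. Otherwise $E$ is a finite subset of $(-1,1)$. Its elements lie in $\dcl_\cS(a)$ and are strict local minimum points, and Lemma~\ref{lem:chord} applies.
\end{proof}

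\section{Structures of bounded type}

\subsection{Zero sets}

The characteristic function of any definable set is constant near each generic point, so its type carries no information about the set. We use continuous functions instead.

\begin{defn}
A \emph{$k$-set} is the zero set of a continuous definable function $\R^n\to\R$ of type at most $k$. Let $\cB$ be the collection of all finite Boolean combinations of $k$-sets, in all ambient dimensions.
\end{defn}

\begin{rem}\label{rem:sets}
By Remark~\ref{rem:easy}, $k$-sets are closed under finite unions and intersections, products with $\R$, and permutations of coordinates. Cells are locally closed, so every $\cR$-definable set is a Boolean combination of closed ones. These are $k$-sets, as their distance functions show. Hence $\cB$ contains all $\cR$-definable sets.

Every member of $\cB$ is a finite union of sets $\{g=0,\ h\ne0\}$ with $g$, $h$ continuous and of type at most $k$. Such a set is the projection of $\{g(x)^2+(wh(x)-1)^2=0\}$. So every member of $\cB$, and every coordinate projection of one, is a coordinate projection of a $k$-set.
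\end{rem}

\begin{lem}\label{lem:closure}
Let $Z\subseteq\R^{n+p}$ be a $k$-set and $\pi:\R^{n+p}\to\R^n$ the projection. Then $\cl(\pi(Z))$ is a $k$-set. In particular, the closure of every member of $\cB$ is a $k$-set.
\end{lem}

\begin{proof}
Let $Z$ be the zero set of a continuous function $g$ of type at most $k$. Put
\[
 G(x,\rho,t)=\min_{w\in[-1,1]^{n+p}}\ \min\bigl(1,\ |x-\pi(\rho w)|+t\,g(\rho w)^2\bigr).
\]
The map $(x,\rho,t,w)\mapsto\rho w$ sends generic points to generic points. So $G$ has type at most $k$ by Remark~\ref{rem:easy} and Corollary~\ref{cor:min}. By compactness,
\[
 \lim_{t\to+\infty}G(x,\rho,t)=\min\bigl(1,\ \dist(x,\pi(Z\cap\rho[-1,1]^{n+p}))\bigr),
\]
where the distance to the empty set is $\infty$. Letting $\rho\to+\infty$ gives $\min(1,\dist(x,\pi(Z)))$. This function has type at most $k$ by two applications of Corollary~\ref{cor:limit}. It is continuous, and its zero set is $\cl(\pi(Z))$.
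\end{proof}

\begin{prop}\label{prop:structure}
The collection $\cB$ is closed under coordinate projections. Hence it is the collection of definable sets of a structure between $\cR$ and $\cS$.
\end{prop}

\begin{proof}
By Remark~\ref{rem:sets}, it suffices to show that $Y=\pi(Z)$ belongs to $\cB$ when $Z\subseteq\R^{n+p}$ is a $k$-set. We use induction on $\dim Y$, the case of the empty set being trivial.

By Lemma~\ref{lem:closure}, $C=\cl(Y)$ is a $k$-set. For $x\in Y$ let $\mu(x)=\min\{|y|:(x,y)\in Z\}$, and put
\[
 D=\{(x,t):x\in Y,\ t>0,\ t\mu(x)\le1\}.
\]
This is the projection of the set $\{(x,t,y):(x,y)\in Z,\ t>0,\ t|y|\le1\}$, which is in $\cB$. So $\cl(D)$ is a $k$-set. Since $Z$ is closed, $D$ is closed in $\R^n\times(0,\infty)$. Therefore $D=\cl(D)\cap\{t>0\}$ belongs to $\cB$. It follows that
\[
 E=\cl\bigl((C\times(0,\infty))\mi D\bigr)
\]
is a $k$-set. So is $C'=\{x:(x,0)\in E\}$, which is closed and is the projection of $E\cap\{t=0\}$. From the definitions,
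\[
 C\mi Y\subseteq C'\subseteq C .
\]

Both $C\mi Y$ and the set of discontinuities of $\mu$ have dimension less than $\dim Y$. Let $x\in C$ lie outside the closure of their union. Then $\mu$ is defined and bounded on a neighborhood of $x$ in $C$. Thus $D$ contains all points of $C\times(0,\infty)$ near $(x,0)$, and $x\notin C'$. This proves $\dim C'<\dim Y$. Finally,
\[
 Y=(C\mi C')\ \cup\ \pi\bigl(Z\cap(C'\times\R^p)\bigr).
\]
The first set is in $\cB$, and so is the second by the inductive hypothesis.
\end{proof}

\begin{thm}\label{thm:invariance}
If the o-minimal structure $\cS$ is generated over $\cR$ by members of $\cB$, then $\cS$ has type at most $k$ over $\cR$. In particular, this holds if $\cS$ is generated over $\cR$ by any family of continuous functions $\R^n\to\R$ of type at most $k$, where $n$ may vary.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:structure}, every definable set is in $\cB$. Let $\theta$ be a definable function and $a$ a generic point of its domain. By Lemma~\ref{lem:closure}, the closure of the graph of $\theta$ is the zero set of a continuous function $g$ of type at most $k$. Since $\theta$ is continuous near $a$, the only zero of $g(a,\cdot)$ is $\theta(a)$. Lemma~\ref{lem:chord}, applied to $g^2$, shows that $\theta$ has type at most $k$ at $a$.

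For the last assertion, the graph of such a function $f$ is the $k$-set $\{y-f(x)=0\}$.
\end{proof}

\subsection{Generators}

\begin{lem}\label{lem:arity}
Every definable subset of $\R^{k+1}$ belongs to $\cB$.
\end{lem}

\begin{proof}
It is enough to show that the distance $d$ to a nonempty closed definable subset of $\R^{k+1}$ has type at most $k$. Let $a$ be generic. If $d(a)=0$ then $d$ vanishes near $a$. Otherwise $d$ satisfies the eikonal equation
\[
 (\partial_1d)^2+\cdots+(\partial_{k+1}d)^2=1
\]
near $a$, as a distance function does wherever it is positive and differentiable. Choose $i$ with $\partial_id(a)\ne0$. Differentiating the equation and using induction on the number of occurrences of $\partial_i$, we see that $j^rd(a)$ is algebraic over those of its entries that do not involve $\partial_i$. There are $\binom{r+k}{k}$ of them.
\end{proof}

\begin{defn}[Leaves]
Let $\cS_0$ be a structure. An \emph{$\cS_0$-leaf} is a $C^1$ submanifold $L\subseteq\R^n$, of any fixed dimension, such that
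\begin{itemize}
 \item $L$ is a closed subset of an $\cS_0$-definable open set;
 \item the map sending $x\in L$ to the orthogonal projection onto $T_xL$ is the restriction of an $\cS_0$-definable map.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:leaf}
Let $\cS_0$ be a structure between $\cR$ and $\cS$ that has type at most $k$ over $\cR$. Then every $\cS$-definable $\cS_0$-leaf belongs to $\cB$.
\end{lem}

\begin{proof}
Let $L$ be a nonempty such leaf, of dimension $l$, closed in the $\cS_0$-definable open set $U\subseteq\R^n$. By Remark~\ref{rem:easy}, $\R^n\mi U$ is a $k$-set. The set $X=L\cup(\R^n\mi U)$ is closed and $L=X\cap U$. So it suffices to prove that $d(x)=\dist(x,X)$ has type at most $k$.

Choose definably a point $p(x)\in X$ nearest to $x$. Let $a$ be generic and put $p=p(a)$. If $d(a)=0$ or $p\notin U$, then $d$ agrees near $a$ with an $\cS_0$-definable function and we are done. So assume $d(a)>0$ and $p\in L$.

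We first bound the jets of $L$ at $p$. Since $a-p$ is orthogonal to $T_pL$, we have
\[
 n=\rk_\cS(a)\le\rk_\cS(p)+n-l,
\]
and hence $\rk_\cS(p)=l$. Choose $l$ coordinates that restrict to linear coordinates on $T_pL$, and let $u_0$ be the corresponding subtuple of $p$. Then $p$ is isolated in the fiber of $L$ over $u_0$, so $p\in\dcl_\cS(u_0)$ and $u_0$ is generic. Write $p=\gamma(u_0)$ with $\gamma$ definable. Near $u_0$, the map $\gamma$ parametrizes $L$ as a graph over the chosen coordinates.

The matrix $D\gamma(u_0)$ is determined by $T_pL$, so its entries lie in $\dcl_{\cS_0}(p)$. Let $q=(p_i)_{i\in I}$ be a maximal $\cS_0$-independent subtuple of $p$. Then $q$ is $\cS_0$-generic, and $D\gamma(u_0)=\psi(q)$ for an $\cS_0$-definable map $\psi$. As $u_0$ is generic,
\[
 D\gamma(u)=\psi\bigl((\gamma_i(u))_{i\in I}\bigr)
\]
near $u_0$. Repeated differentiation places $j^{r+1}\gamma(u_0)$ in the field $\Q(p,j^r\psi(q))$. By the hypothesis on $\cS_0$, its rank over $\cR$ is $O(r^k)$.

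We now pass to $d$. Near $a$ we have $p(x)=\gamma(u(x))$, where $u(x)$ consists of the chosen coordinates of $p(x)$. The map $u(x)$ satisfies
\[
 (x-\gamma(u))\cdot\partial_i\gamma(u)=0\qquad(1\le i\le l).
\]
Let $H$ be the Jacobian matrix of these equations with respect to $u$, at $(a,u_0)$. Differentiation in $x$ gives
\[
 \partial_i\gamma(u_0)+\sum_jH_{ij}\nabla u_j(a)=0 .
\]
The $l$ vectors $\partial_i\gamma(u_0)$ are independent, so $H$ is invertible. By implicit differentiation, the $r$-jets at $a$ of $u(x)$ and of $d(x)=|x-\gamma(u(x))|$ are algebraic over $a$ and $j^{r+1}\gamma(u_0)$. So $d$ has type at most $k$ at $a$.
\end{proof}

\begin{defn}\label{def:presented}
The o-minimal structure $\cS$ is \emph{$k$-presented over $\cR$} if there is an increasing chain of structures $(\cS_\alpha)_{\alpha\le\lambda}$, indexed by ordinals, such that
\begin{itemize}
 \item $\cS_0=\cR$ and $\cS_\lambda=\cS$, and unions are taken at limit ordinals;
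 \item each $\cS_{\alpha+1}$ is generated over $\cS_\alpha$ by a family of subsets of $\R^{k+1}$ and a family of $\cS_\alpha$-leaves.
\end{itemize}
\end{defn}

\begin{rem}\label{rem:pfaff}
The Pfaffian closure of an o-minimal structure is obtained by adjoining all Rolle leaves of definable nonsingular $1$-forms and iterating $\omega$ times. It is o-minimal by \cite{Spe}. Rolle leaves are leaves in our sense. So the Pfaffian closure of $\cR$ is $0$-presented over $\cR$, and the Pfaffian closure of a $k$-presented structure is again $k$-presented. An o-minimal expansion of $\cR$ by functions of at most $k$ variables is $k$-presented over $\cR$.
\end{rem}

\begin{cor}\label{cor:presented}
If $\cS$ is $k$-presented over $\cR$ then $\cS$ has type at most $k$ over $\cR$.
\end{cor}

\begin{proof}
Each $\cS_\alpha$ is o-minimal, being a reduct of $\cS$. We show by induction that it has type at most $k$ over $\cR$. The initial and limit stages follow from Remark~\ref{rem:easy}. At a successor stage, form $\cB$ inside $\cS_{\alpha+1}$. By the inductive hypothesis, applied to distance functions, it contains the closed $\cS_\alpha$-definable sets, and hence all $\cS_\alpha$-definable sets. It contains the new generators by Lemmas~\ref{lem:arity} and~\ref{lem:leaf}. Now apply Theorem~\ref{thm:invariance}.
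\end{proof}

Before turning to integration, we record what this says when $\cR$ is the real field.

\begin{cor}
Let $f$ be an analytic function on a connected open subset of $\R^n$, $n\ge1$. Suppose that its restriction to some open box is definable in an o-minimal structure that is $(n-1)$-presented over the real field. Then $f$ satisfies a nontrivial algebraic partial differential equation.
\end{cor}

\begin{proof}
Here $\rk_\cR$ is transcendence degree over $\R$. At a generic point $a$ of the box, the $\binom{r+n}{n}$ entries of $j^rf(a)$ have transcendence degree $O(r^{n-1})$. For large $r$ they therefore satisfy a nontrivial polynomial relation. It holds on an open set, and so everywhere by analyticity.
\end{proof}

For instance, $\sum_{n\ge1}x^nn^{-s}$ satisfies no such equation \cite{Ost}. So it is not definable on any box in an o-minimal structure generated by unary functions, however many are used, nor in the Pfaffian closure of such a structure.

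\section{Integration}

From now on $\cR$ is a polynomially bounded o-minimal structure, and $T$ is its theory with all real numbers named.

\subsection{The value group of an area function}

Let $\OO$ be a convex subring of $\sR$, with valuation $\val$. It contains $\R$. Every continuous $\cR$-definable function $\R\to\R$ is bounded in absolute value by a polynomial, so $\OO$ is $T$-convex in the sense of \cite{DL}. The value group is a vector space over the field of exponents $\Lambda\subseteq\R$ of $\cR$. We need the following part of the valuation inequality for power-bounded theories.

\begin{thm}[{\cite[\S~5]{vdD97}}]\label{thm:valineq}
For every finite tuple $c$ in $\sR$,
\[
 \dim_\Lambda\val\bigl(\dcl_\cR(c)^\times\bigr)\le\rk_\cR(c).
\]
\end{thm}

\begin{nota}
Fix $m\ge1$. For $\nu\in\N^m$ put $\ell_\nu(y)=1+\nu\cdot y$. Expanding the denominator of \eqref{eq:area} in geometric series gives
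\[
 A_m(s,y)=\Gamma(s)Z_m(s,y),\qquad Z_m(s,y)=\sum_{\nu\in\N^m}\ell_\nu(y)^{-s}.
\]
Thus $Z_m$ is a Barnes multiple zeta function. Put $w_\nu=\nu/\ell_\nu(y)$. Termwise differentiation gives
\begin{equation}\label{eq:deriv}
 \partial_y^\beta Z_m(s,y)=(-1)^{|\beta|}s(s+1)\cdots(s+|\beta|-1)\sum_\nu w_\nu^\beta\,\ell_\nu(y)^{-s}.
\end{equation}
\end{nota}

\begin{nota}[The test point]\label{nota:point}
Let $B$ be a bounded open box whose closure lies in $(0,\infty)^m$. By saturation, choose $y\in\sR^m$ that lies in $B$ and outside every standard closed nowhere dense set. The values $f(y)$ of all standard functions $f:\R^m\to\R$ form a subfield $F$ of $\sR$. By saturation again, choose $s>F$. The point $a=(s,y)$ is generic for every o-minimal structure.

We take
\[
 \OO=\{z\in\sR:|z|\le s^N\text{ for some }N\in\N\}.
\]
So $\val(z)=0$ if and only if $\log|z|=O(\log s)$, with a standard implied constant. Every nonzero $c\in F$ satisfies $s^{-1/2}<|c|<s^{1/2}$. Below, $\ell_\nu$ and $w_\nu$ are evaluated at this $y$.
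\end{nota}

\begin{lem}\label{lem:indep}
The values $\val(\ell_\nu^{-s})$, for $\nu\in\N^m\mi\{0\}$, are linearly independent over $\Lambda$.
\end{lem}

\begin{proof}
Consider a finite sum $h(x)=\sum_{\nu\ne0}c_\nu\log(1+\nu\cdot x)$ with real coefficients, not all zero. Choose $\xi\in(0,\infty)^m$ such that the numbers $\nu\cdot\xi$ occurring in the sum are distinct. If $h(\tau\xi)$ vanished for all $\tau>0$, its Taylor series at $\tau=0$ would give $\sum c_\nu(\nu\cdot\xi)^j=0$ for all $j\ge1$. A Vandermonde determinant rules this out. So $h$ is a nonzero analytic function on $(0,\infty)^m$, and its zeros in $\cl(B)$ form a closed nowhere dense set.

It follows that $h(y)$ is a nonzero element of $F$. Then $|s\,h(y)|>s^{1/2}$, so $s\,h(y)$ is not $O(\log s)$. When the $c_\nu$ lie in $\Lambda$, this says that $\sum c_\nu\val(\ell_\nu^{-s})\ne0$.
\end{proof}

\begin{prop}\label{prop:lower}
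Let $f$ be $A_m$ or $Z_m$. Then, for every $r$,
\[
 \rk_\cR(j^rf(a))\ge\binom{r+m}{m}-m-2 .
\]
\end{prop}

\begin{proof}
Let $V$ be the space of polynomials in $m$ variables of degree at most $r$ over the field $\R(y)$. Its dimension is $N=\binom{r+m}{m}$. For $P\in V$ put
\[
 S_P=\sum_\nu P(w_\nu)\,\ell_\nu^{-s},
\]
where the sum is understood by transfer, and so runs over ${}^*\N^m$. By \eqref{eq:deriv}, $S_P$ lies in the field $\R(a,j^rZ_m(a))$, and $\Gamma(s)S_P$ lies in $\R(a,j^rA_m(a))$. In either case, quotients of the elements $S_P$ lie in $\dcl_\cR(a,j^rf(a))$.

The numbers $\ell_\nu$, $\nu\in\N^m$, are distinct, and only finitely many lie below any standard bound. Order $\N^m$ by increasing $\ell_\nu$. This ordering has type $\omega$ and begins with $\nu=0$. For nonstandard $\nu$, the number $\ell_\nu$ is infinite.

The points $w_\nu$, $\nu\in\N^m$, are Zariski dense, being the image of $\N^m$ under an invertible projective transformation. So the linear map $P\mapsto(P(w_\nu))_{\nu\in\N^m}$ is injective on $V$. By Gaussian elimination, there is a basis $P_1,\ldots,P_N$ of $V$ such that the first nonzero entries of the corresponding sequences occur at distinct positions $\nu_1,\ldots,\nu_N$. Since $1\in V$, one of these positions is $0$, say $\nu_1=0$.

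Fix $i$, and let $\ell'$ be the successor of $\ell=\ell_{\nu_i}$ among the $\ell_\nu$. The coordinates of all the $w_\nu$ lie between $0$ and $\max_j1/y_j$, so $|P_i(w_\nu)|$ is bounded by some $c\in F$. The terms of $S_{P_i}$ that follow position $\nu_i$ therefore contribute, in absolute value, at most
\[
 c\,(\ell')^{-(s-m-1)}Z_m(m+1,y).
\]
The ratio of this bound to $|P_i(w_{\nu_i})|\,\ell^{-s}$ has the form $c'(\ell/\ell')^s$ with $0<c'\in F$. It is less than $1/2$, because $s$ exceeds the element $\log(2c')/\log(\ell'/\ell)$ of $F$. Since $P_i(w_{\nu_i})$ is a nonzero element of $F$, we conclude that
\[
 \val(S_{P_i})=\val(\ell_{\nu_i}^{-s}).
\]
In particular $\val(S_{P_1})=0$. By Lemma~\ref{lem:indep}, the $N-1$ quotients $S_{P_i}/S_{P_1}$, $i\ge2$, have linearly independent values. Theorem~\ref{thm:valineq} gives $\rk_\cR(a,j^rf(a))\ge N-1$, and $a$ has $m+1$ coordinates.
\end{proof}

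\subsection{The main theorems}

\begin{thm}\label{thm:main}
Let $\cS$ be an o-minimal expansion of a polynomially bounded structure $\cR$, and let $m\ge1$. Suppose that $\cS$ is $(m-1)$-presented over $\cR$ or, more generally, has type at most $m-1$ over $\cR$. Then, for every $s_0\ge m$ and every nonempty open box $B\subseteq(0,\infty)^m$, neither $A_m$ nor $Z_m$ is definable in $\cS$ on $(s_0,\infty)\times B$.
\end{thm}

\begin{proof}
By Corollary~\ref{cor:presented}, the first hypothesis implies the second. Shrink $B$ and choose $a$ as in Notation~\ref{nota:point}. This is a generic point of $(s_0,\infty)\times B$. If either function were definable there, the rank over $\cR$ of its $r$-jet at $a$ would be $O(r^{m-1})$. This contradicts Proposition~\ref{prop:lower}.
\end{proof}

\begin{thm}\label{thm:closed}
Let $\cS$ be an o-minimal structure that defines the area function of every $\R_{\exp}$-definable family of plane sets of finite area. This is the case if $\cS$ is closed under parametric integration. Then there are no polynomially bounded $\cR$ and $k\in\N$ such that $\cS$ is a reduct of an o-minimal structure $k$-presented over $\cR$.

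In particular, $\cS$ is not a reduct of the Pfaffian closure of any o-minimal structure generated by a polynomially bounded structure together with sets of bounded arity.
\end{thm}

\begin{proof}
A structure closed under parametric integration defines $\log x=\int_1^xdt/t$, and so expands $\R_{\exp}$. By Fubini's theorem it defines the area functions in question. Each $A_m$ is one of them, being the area under the graph of the positive integrand in \eqref{eq:area}. Now apply Theorem~\ref{thm:main} with $m=k+1$. The last assertion follows from Remark~\ref{rem:pfaff}.
\end{proof}

\begin{cor}
The Hurwitz zeta function $\zeta(s,\alpha)$, on $s>1$ and $0<\alpha<1$, is not definable in the Pfaffian closure of any polynomially bounded o-minimal structure.

The functions $A_2$ and $Z_2$ are not definable in any o-minimal expansion of a polynomially bounded structure by unary functions, nor in its Pfaffian closure. This applies to the transexponential structures of \cite{CKP}.
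\end{cor}

\begin{proof}
A Pfaffian closure defines the exponential function, and $Z_1(s,y)=y^{-s}\zeta(s,1/y)$. Apply Theorem~\ref{thm:main} and Remark~\ref{rem:pfaff}, with $m=1$ for the first assertion and $m=2$ for the second.
\end{proof}

\begin{rem}
By \cite{CLR}, the volume functions of $\Ran$ are definable in $\R_{\mathrm{an},\exp}$, which has type at most $0$ over $\Ran$ by Corollary~\ref{cor:presented}. Proposition~\ref{prop:lower} shows that, once the exponential function is available in the integrand, a single integration in one variable already exceeds every bound on the type, over every polynomially bounded base.
\end{rem}

\begin{ques}
Is there an o-minimal structure that is closed under parametric integration? By Theorem~\ref{thm:main}, its type over each polynomially bounded reduct would have to be unbounded.
\end{ques}

\end{document}
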